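# Free energy and long cycles of the weighted interchange process on a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional interchange process in which a cycle of length $m$ has an arbitrary subexponential weight $\theta_m>0$. For $N$ steps of discrete time we compute the free energy exactly. It is given by the minimum point of a strictly convex function of $N$ variables, built from the action of the classical Calogero–Sutherland system. The continuous time free energy is the limit of this formula. We deduce that long cycles occupy a positive fraction of the lattice at large times if and only if $\sum_m\theta_m<\infty$, and that they appear at a single critical time.

## 1 Introduction

The interchange process with cycle weights is a probabilistic form of the Heisenberg ferromagnet [1]. Place one particle at each of the sites $1,\dots,L$. Every edge $(j,j+1)$ rings at rate $1$ and then exchanges its two particles. Let $\pi$ be the permutation obtained at time $t$. The partition function and the free energy are
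$$
Z_L(t,\theta)=\mathbb E\prod_{\gamma}\theta_{|\gamma|},\qquad F(t,\theta)=\lim_{L\to\infty}\frac1L\log Z_L(t,\theta), \tag{1.1}
$$
where the product runs over the cycles $\gamma$ of $\pi$. Throughout the paper
$$
\theta_m>0,\qquad m^{-1}\log\theta_m\to0. \tag{1.2}
$$
Any other finite limit is removed by the substitution $\theta_m\to s^m\theta_m$, which multiplies $Z_L$ by $s^L$.

If $\theta_m=\operatorname{tr}g^m$ for a positive $n\times n$ matrix $g$, then (1.1) describes the $SU(n)$ ferromagnetic chain in a field. Its free energy has been studied by the thermodynamic Bethe ansatz and by the quantum transfer matrix [2–6]. These methods give nonlinear integral equations whose number is infinite or grows with $n$. They do not apply to the weights $\theta_m=\theta$ with non-integer $\theta$, which govern the large deviations of the number of cycles. Such weights were studied on mean-field graphs [7, 8], and the limit $\theta\to0$ is known on every finite graph [9]. To our knowledge, no formula was known on the line, either for non-integer $\theta$ or for general $\theta_m$.

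General weights are well understood for *annealed* spatial permutations, where the positions of the points are integrated out [10–12]. Betz and Ueltschi found the free energy of that model under assumption (1.2). For Gaussian jumps in one dimension, their critical density is finite if and only if $\sum_m\theta_m m^{-1/2}<\infty$ [10]. The calculation uses a factorization over cycles, which is lost on a fixed lattice. The problem of fixed positions was raised in [10, 11], and Elboim and Peled asked how far the annealed picture extends to the interchange process [12].

We solve the one-dimensional lattice problem for all weights (1.2). Theorem 5.1 gives the free energy in discrete time, and Corollary 5.1 gives it in continuous time. Theorem 6.1 shows that a transition to long cycles occurs exactly when $\sum_m\theta_m<\infty$. Thus the annealed criterion fails on the lattice: for $\theta_m=m^{-\alpha}$ with $\frac12<\alpha\le1$, only the annealed model has a finite critical point.

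The proof uses the twist $g$ of a $\mathfrak{gl}_n$ monodromy matrix to generate arbitrary weights. The link between twisted spin chains and classical many-body systems is due to [13, 14]. Fusion relations of the type we need were used in [15, 16]. We also use the rank one description of Calogero-type systems [17–19], and the idea of selecting a solution by convexity goes back to [20]. The new point is that, for the quantum transfer matrix, the classical equations contain the twist only through the numbers $\operatorname{tr}g^m$, and the leading eigenvalue corresponds to a trajectory of least action.

The plan is the following. Section 2 introduces the discrete time model and the transfer matrices, and section 3 the classical action. In section 4 we find the leading eigenvalue for twists close to a projector. We compute the free energy in section 5 and study long cycles in section 6. The appendices contain the properties of the action, the fusion relations, and the existence of the limits.

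## 2 Basic notions

Fix an integer $N\ge1$ and a number $b>0$, and put
$$
q=\frac b{1+b}.
$$
In a *sweep*, each edge is independently open with probability $q$, and the exchanges on the open edges are performed from right to left. Thus every open cluster $\{i,\dots,j\}$ is rotated as $i\to i+1\to\dots\to j\to i$. This description also makes sense on $\mathbb Z$. We define $F_N(b,\theta)$ by (1.1), with $\pi$ the product of $N$ independent sweeps.

We need a second boundary condition. Perform $N$ sweeps on $\mathbb Z$, and weight only the cycles whose particles lie in $\{1,\dots,L-1\}$ before and after every sweep. Denote this partition function by $\widetilde Z_L(\theta)$. Finally, let $\theta^{(M)}$ be the sequence obtained from $\theta$ by setting $\theta_m=1$ for $m>M$.

**Proposition 2.1.** *The limits $F$ and $F_N$ exist, and*
$$
F(t,\theta)=\lim_{N\to\infty}F_N(t/N,\theta),\qquad F_N(b,\theta)=\lim_{M\to\infty}F_N(b,\theta^{(M)}).
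$$
*The function $F_N(b,\theta^{(M)})$ is real analytic in $(\theta_1,\dots,\theta_M)\in(0,\infty)^M$. It is the limit of $L^{-1}\log\widetilde Z_L(\theta^{(M)})$, uniformly in a complex neighborhood of each such point.*

The proof is given in appendix C.

Let $P=\sum E_{ij}\otimes E_{ji}$ and $Q=\sum E_{ij}\otimes E_{ij}$ act in $\mathbb C^n\otimes\mathbb C^n$, where $E_{ij}$ are the matrix units. The monodromy matrix with twist $g$ is
$$
\mathsf M(w)=g_0\prod_{k=N}^{1}\Bigl(1+\frac{Q_{0,2k}}{b-w}\Bigr)\Bigl(1+\frac{P_{0,2k-1}}{w}\Bigr). \tag{2.1}
$$
Here $0$ labels the auxiliary space and $1,\dots,2N$ label the quantum spaces. This matrix satisfies the RTT relation with $R(w)=1+P/w$. The product $\mathsf M_1(w)\mathsf M_2(w-1)\cdots\mathsf M_a(w-a+1)$ over $a$ auxiliary spaces preserves $\wedge^a\mathbb C^n$. Its trace over this subspace is the transfer matrix $T_a(w)$. For any $g$, all the operators $T_a(w)$ commute [21, §1.14]. We have $T_0=1$, and $T_a=0$ for $a>n$.

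**Proposition 2.2.** *The only possible poles of $T_a(w)$ are $w=0$ and $w=b+a-1$. Their order is at most $N$, and $T_a(\infty)=\operatorname{tr}\wedge^ag$. Moreover,*
$$
\begin{aligned}
&T_{a+1}(w)-T_1(w)\,T_a(w-1)&&\text{is regular at }w=0,\\
&T_{a+1}(w)-T_a(w)\,T_1(w-a)&&\text{is regular at }w=b+a.
\end{aligned} \tag{2.2}
$$

The proof is given in appendix B.

## 3 Notation and the Calogero–Sutherland action

Let $\mathcal W=\{x\in\mathbb R^N:x_1>\dots>x_N\}$. We always write $y_l=e^{x_l}$. Put $S_{ll}=0$ and
$$
S_{lm}=\frac1{\sinh\frac{x_l-x_m}2}=\frac{2\sqrt{y_ly_m}}{y_l-y_m},\qquad U(x)=\sum_{l<m}S_{lm}^2 .
$$
The function $U$ is convex on $\mathcal W$. The Lax matrix is $\mathcal L(x,v)=\operatorname{diag}(v)+S$. We denote by $\mathcal N$ the set of points $(x,v)\in\mathcal W\times\mathbb R^N$ at which it is nilpotent. The conditions $\operatorname{tr}\mathcal L=\operatorname{tr}\mathcal L^2=0$ give
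$$
\sum_lv_l=0,\qquad |v|^2=2U(x)\qquad\text{on }\mathcal N. \tag{3.1}
$$
The weights enter through the series
$$
\varphi(y)=\sum_{m\ge1}\theta_my^m,\qquad\Phi(y)=\sum_{m\ge1}\frac{\theta_m}my^m .
$$

### 3.1 Variational problem

**Definition 3.1.** *For $x\in\mathcal W$ let*
$$
I(x)=\inf_\xi\int_0^\infty\Bigl(\tfrac12|\dot\xi|^2+U(\xi)\Bigr)d\tau, \tag{3.2}
$$
*where $\xi$ runs over absolutely continuous paths in $\mathcal W$ with $\xi(0)=x$. For $x_1\le0$ let*
$$
\mathcal S(x)=I(x)+\sum_{l=1}^N\bigl(\Phi(y_l)-b\,x_l\bigr). \tag{3.3}
$$

**Proposition 3.1.** *The function $I$ is convex, real analytic, and invariant under a common shift of the $x_l$. It satisfies*
$$
2\log\coth\frac{x_l-x_{l+1}}4\le I(x)\le C_N\sqrt{U(x)}. \tag{3.4}
$$
*The points $(x,-\nabla I(x))$ form an open subset of $\mathcal N$.*

The proof is given in appendix A.

**Proposition 3.2.** *The function $\mathcal S$ has a unique minimum point $x(b,\theta)$. It is characterized by*
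$$
\partial_lI(x)+\varphi(y_l)+\mu\,\delta_{l1}=b,\qquad\mu\ge0,\qquad\mu x_1=0. \tag{3.5}
$$
*If $\varphi(1)=\infty$, then $x_1<0$. The point $x(b,\theta)$ is continuous in $b$ and in any finite number of the weights, and $x(b,\theta^{(M)})\to x(b,\theta)$.*

*Proof.* The function $\mathcal S$ is lower semicontinuous and strictly convex, and all its terms are non-negative. On a sublevel set, the terms $-bx_l$ bound the coordinates from below, and (3.4) bounds the gaps from below. Hence the minimum exists and is unique. Equations (3.5) are the first order conditions. If $x_1=0$, the left derivative in $x_1$ must be non-positive, which requires $\varphi(1)<\infty$.

Consider a convergent sequence of parameters of one of the stated kinds. The corresponding functions $\mathcal S_k$ converge to $\mathcal S$ on $\{x_1<0\}$, so their minimum points stay in a compact subset of $\mathcal W$. By Fatou's lemma, $\liminf\mathcal S_k(x^k)\ge\mathcal S(x)$ whenever $x^k\to x$. The infimum of $\mathcal S$ over $\{x_1<0\}$ equals its minimum. Therefore every limit of the minimum points minimizes $\mathcal S$. ∎

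### 3.2 Principal parts

Let $\mathcal P$ be the real span of $w^{-1},\dots,w^{-N}$, and let $\Pi$ denote the principal part at $w=0$. For $h\in\mathcal P$ we define two operators in $\mathcal P$:
$$
X\psi=\Pi[w\psi(w)],\qquad A_h\psi=-\Pi[h(w)\psi(w-1)].
$$
We call $h$ *admissible* if $A_h$ has $N$ distinct positive eigenvalues $y_1^{-1}<\dots<y_N^{-1}$.

**Proposition 3.3.** *If $h=h_Nw^{-N}+\dots$, then $\det A_h=h_N^N$. If $h$ is admissible, the eigenvectors $\psi_l$ of $A_h$ can be normalized to have residue $1$, and there are real numbers $v_l$ such that*
$$
h=\sum_l\frac{\psi_l}{y_l},\qquad\Bigl(w+\frac{v_l}2\Bigr)\psi_l=1+\sum_{m\ne l}\frac{y_l}{y_l-y_m}\psi_m. \tag{3.6}
$$
*The map $h\mapsto(x,v)$ is an analytic bijection from the admissible elements onto $\mathcal N$. Its inverse is the restriction of an analytic map on $\mathcal W\times\mathbb R^N$.*

This is also proved in appendix A.

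## 4 Leading eigenvalue of the twisted transfer matrix

In this section $g=\operatorname{diag}(1,g_2,\dots,g_n)$ is close to the projector $g^0=\operatorname{diag}(1,0,\dots,0)$.

### 4.1 Loop representation

We normalize the transfer matrix by
$$
\mathbb T(w)=\frac{T_1(w)}{\Lambda^0(w)},\qquad\Lambda^0(w)=\Bigl(\frac{(w+1)(b+1-w)}{w(b-w)}\Bigr)^N .
$$

**Proposition 4.1.** *For complex $g$ near $g^0$, the operator $\mathbb T(0)$ has a simple eigenvalue $\kappa(g)$ with $\kappa(g^0)=1$. For $\theta_m=\operatorname{tr}g^m$ we have*
$$
L^{-1}\log\widetilde Z_L(\theta)\to\log\kappa(g) \tag{4.1}
$$
*uniformly near $g^0$. Let $\Lambda_a(w)$ be the eigenvalue of $T_a(w)$ on the corresponding eigenvector. Then $\Lambda_1(w)=\Lambda_1(b-w)$, and $\Lambda_1=\Lambda^0$ at $g=g^0$.*

*Proof.* Let $0\le w\le b$. The normalized factors in (2.1) are $\alpha+(1-\alpha)P$ and $\beta+(1-\beta)Q$, where
$$
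\alpha=\frac w{1+w},\qquad\beta=\frac{b-w}{1+b-w},\qquad 0\le\alpha,\beta\le q.
$$
Draw $\mathbb T(w)^L$ as a lattice with $L$ closed vertical lines oriented upwards. The odd horizontal lines are oriented to the right and the even ones to the left. The identity operator is a crossing. The operators $P$ and $Q$ make both lines turn according to their orientations. We obtain a random configuration of oriented paths. A closed loop that winds $m$ times in the vertical direction contributes $\operatorname{tr}g^m$.

Paths never go down, so a loop with $m=0$ is a horizontal line without turns. At $g=g^0$ it has weight $n$, and every other loop has weight $1$. Hence
$$
\operatorname{Tr}\mathbb T(w)^L=\bigl(1+(n-1)\alpha^L\bigr)^N\bigl(1+(n-1)\beta^L\bigr)^N\qquad(g=g^0).
$$
Thus $1$ is a simple eigenvalue, and all others have modulus at most $q$. For $g$ near $g^0$ and all $w\in[0,b]$, the operator $\mathbb T(w)$ therefore has exactly one eigenvalue near $1$. By commutativity and continuity in $w$, this eigenvalue is $\Lambda_1(w)/\Lambda^0(w)$. In particular, $\Lambda_1=\Lambda^0$ at $g^0$.

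Now reflect the torus from left to right and shift it vertically by one line. This exchanges $\alpha$ and $\beta$ and preserves the vertical winding numbers. Hence $\mathbb T(w)$ and $\mathbb T(b-w)$ have the same spectrum, which proves the symmetry of $\Lambda_1$.

Finally, let $w=0$, so that $\alpha=0$ and $\beta=q$. An odd line moves the particle from column $j$ to column $j+1$. On the next even line, it stays there if this vertex is a crossing. Otherwise it travels left to the next vertex with a turn. This is a sweep in which the edge $(j,j+1)$ is open when column $j+1$ has a crossing.

Let $\Omega=e_1^{\otimes2N}$. In $\langle\Omega|\mathbb T(0)^L|\Omega\rangle$ all open paths have color $1$ and weight $1$, so this matrix element equals $\widetilde Z_L$. It equals $1$ at $g^0$ for every $L$. Hence the coefficient of $\kappa(g)^L$ in its spectral expansion is close to $1$, and (4.1) follows. ∎

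### 4.2 Solution of the fusion relations

Let $h$ be admissible. Let $E(z)$ be a polynomial of degree at most $n$, with $E(0)=1$ and $E(y_l)\ne0$ for all $l$. Define
$$
\Psi(w,z)=1-\sum_{k\ge1}z^k(A_h^{k-1}h)(w),\qquad
D_a(w)=[z^a]\;\Psi(w,z)\,E(z)\,\Psi(b+a-1-w,z), \tag{4.2}
$$
where $[z^a]$ denotes the coefficient of $z^a$. The function $D_a$ has poles only at $0$ and $b+a-1$, and $D_a(\infty)=[z^a]E$.

**Proposition 4.2.** *For all $a\ge0$,*
$$
\begin{aligned}
&D_{a+1}(w)+h(w)\,D_a(w-1)&&\text{is regular at }w=0,\\
&D_{a+1}(w)+h(b+a-w)\,D_a(w)&&\text{is regular at }w=b+a.
\end{aligned} \tag{4.3}
$$
*The functions $D_a$ vanish for all $a>n$ if and only if*
$$
v_l+b=-\frac{y_lE'(y_l)}{E(y_l)},\qquad l=1,\dots,N. \tag{4.4}
$$

*Proof.* By the definition of $A_h$, the series $\Psi(w,z)+z\,h(w)\Psi(w-1,z)$ is regular at $w=0$. Multiply it by $E(z)\Psi(b+a-w,z)$, which is also regular there, and take the coefficient of $z^{a+1}$. This gives the first relation (4.3). The second follows from the symmetry $D_a(w)=D_a(b+a-1-w)$.

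The first formula (3.6) gives
$$
\Psi(w,z)=1+\sum_l\frac{z}{z-y_l}\,\psi_l(w).
$$
The second formula (3.6) then gives the expansion
$$
\Psi(w,z)=\psi_l(w)\Bigl(\frac{y_l}{z-y_l}+w+1+\frac{v_l}2\Bigr)+O(z-y_l).
$$
Put $w'=b+a-1-w$. For $a>n$ the function $z^{-a-1}\Psi(w,z)E(z)\Psi(w',z)$ has no residue at infinity. Hence $D_a$ is minus the sum of its residues at the points $y_l$:
$$
D_a(w)=-\sum_ly_l^{-a}E(y_l)\,\psi_l(w)\psi_l(w')\Bigl(\frac{y_lE'(y_l)}{E(y_l)}-a-1+w+w'+2+v_l\Bigr).
$$
The last factor equals $y_lE'(y_l)/E(y_l)+b+v_l$. Thus (4.4) implies $D_a=0$.

Conversely, fix a generic $w$. The sequences $y_l^{-a}\psi_l(b+a-1-w)$ have different exponential growth rates in $a$, so they are linearly independent. The vanishing of $D_a$ for all $a>n$ therefore implies (4.4). ∎

### 4.3 Classical equations

Let $x^0$ be the minimum point of $\mathcal S$ for $\theta_m\equiv1$. It satisfies $x_1^0<0$. Consider the system
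$$
\partial_lI(x)+\varphi(y_l)=b,\qquad l=1,\dots,N. \tag{4.5}
$$
For positive weights its Jacobian $\nabla^2I+\operatorname{diag}(y_l\varphi'(y_l))$ is positive definite. Hence, for $\theta_m=\operatorname{tr}g^m$ with $g$ near $g^0$, the system has a unique solution near $x^0$, and this solution is analytic in $g$.

**Proposition 4.3.** *For real $g$ near $g^0$, this solution satisfies*
$$
\log\kappa(g)=N\log q-\frac1N\sum_lx_l. \tag{4.6}
$$

*Proof.* We first consider $g=g^0$. Let $h^0$ correspond to the point $(x^0,-\nabla I(x^0))\in\mathcal N$. At this point, equations (4.5) are equations (4.4) with $E(z)=1-z$. Proposition 4.2 with $n=1$ gives $D_2=0$.

The pole of $h^0$ has order exactly $N$, because $\det A_{h^0}\ne0$. Thus (4.3) with $a=1$ shows that the function
$$
-D_1(w)=1+h^0(w)+h^0(b-w)
$$
vanishes to order $N$ at $w=-1$. By symmetry, it also does so at $w=b+1$. These zeros, the two poles, and the value at infinity force $-D_1=\Lambda^0$. Hence $h^0=\Pi\Lambda^0$.

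Now let $g$ be real and near $g^0$, and put $h=\Pi\Lambda_1$. This element is close to $h^0$, so it is admissible. By the last statement of Proposition 3.1, its image in $\mathcal N$ satisfies $v=-\nabla I(x)$.

Take $E(z)=\det(1-zg)$. By (2.2) and the symmetry of $\Lambda_1$, the functions $(-1)^a\Lambda_a$ satisfy (4.3). These relations determine both principal parts of the function with index $a+1$ from the function with index $a$. The values at infinity also agree. Hence $D_a=(-1)^a\Lambda_a$ by induction on $a$.

In particular, $D_a=0$ for $a>n$, so (4.4) holds. Since $-yE'(y)/E(y)=\sum_my^m\operatorname{tr}g^m=\varphi(y)$, we obtain (4.5). Finally, the coefficient of $w^{-N}$ in $h$ is $q^{-N}\kappa(g)$. Proposition 3.3 gives $(q^{-N}\kappa)^N=\prod_ly_l^{-1}$, which is (4.6). ∎

## 5 Free energy

The rank $n$ does not appear in (4.5) and (4.6). We use this to pass to arbitrary weights.

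**Theorem 5.1.** *Let $N\ge1$ and $b>0$, and let the weights satisfy (1.2). Then*
$$
F_N(b,\theta)=N\log\frac b{1+b}-\frac1N\sum_{l=1}^Nx_l(b,\theta), \tag{5.1}
$$
*where $x(b,\theta)$ is the minimum point of the function (3.3).*

*Proof.* Put $\varepsilon_m=\theta_m-1$ and give this variable degree $m$. By Proposition 2.1, $L^{-1}\log\widetilde Z_L$ converges coefficientwise to a formal power series $\mathbf F(\varepsilon_1,\varepsilon_2,\dots)$. System (4.5) has a unique formal solution with constant term $x^0$. Substituting it into the right hand side of (5.1), we get a second series $\mathbf G$.

Now set $\varepsilon_m=g_2^m+\dots+g_n^m$. Only finitely many monomials contribute to each degree in $g$. By (4.1), $\mathbf F$ becomes the Taylor series of $\log\kappa(g)$. By (4.6), so does $\mathbf G$. The first $n-1$ power sums of $n-1$ variables are algebraically independent. Hence $\mathbf F$ and $\mathbf G$ agree up to degree $n-1$. Since $n$ is arbitrary, $\mathbf F=\mathbf G$.

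Consider next the weights $\theta^{(M)}$. The left hand side of (5.1) is real analytic on $(0,\infty)^M$ by Proposition 2.1. For these weights $\varphi(1)=\infty$, so the minimum point solves (4.5) and is real analytic by the implicit function theorem. The two sides have the same Taylor series at $(1,\dots,1)$, and therefore they coincide on $(0,\infty)^M$.

It remains to let $M\to\infty$, using Propositions 2.1 and 3.2. ∎

**Remark 5.1.** When $x_1<0$, the equations say that all eigenvalues of the matrix $\operatorname{diag}(\varphi(y_l))+S$ equal $b$. The minimum principle chooses among the solutions of this system. For $N=1$ we recover the renewal equation $\varphi(qe^{-F_1})=b$, familiar from pinning models [22]. For $N=2$ we get
$$
\varphi(y_1)-b=b-\varphi(y_2)=\frac{2\sqrt{y_1y_2}}{y_1-y_2},\qquad e^{F_2}=\frac{q^2}{\sqrt{y_1y_2}} .
$$

**Corollary 5.1.** *The free energy of the interchange process is*
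$$
F(t,\theta)=\lim_{N\to\infty}\Bigl(N\log\frac t{N+t}-\frac1N\sum_{l=1}^Nx_l(t/N,\theta)\Bigr). \tag{5.2}
$$
*If $\mathcal S_N^*(b,\theta)$ denotes the minimum of (3.3), then*
$$
\int_0^tF(s,\theta)\,ds=\lim_{N\to\infty}\bigl(\mathcal S_N^*(t/N,\theta)-\mathcal S_N^*(t/N,1)\bigr). \tag{5.3}
$$
*In particular, this integral is a concave function of the sequence $\theta$.*

*Proof.* Formula (5.2) follows from Theorem 5.1 and Proposition 2.1.

The minimum point is unique and continuous in $b$, so $\partial_b\mathcal S_N^*=-\sum_lx_l$. Since $F_N(b,1)=0$, the derivative of $\mathcal S_N^*(b,\theta)-\mathcal S_N^*(b,1)$ is $NF_N(b,\theta)$. Taking $x$ very negative with large gaps and using (3.4), we see that $\mathcal S_N^*\to0$ as $b\to0$. We integrate over $b$ and let $N\to\infty$, using the bound $|F_N|\le\sup_m m^{-1}|\log\theta_m|$. This gives (5.3). Concavity holds because $\mathcal S_N^*$ is a minimum of affine functions of $\theta$. ∎

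## 6 Condensation of long cycles

Let $\nu_{L,M}(t)$ be the expected fraction of sites lying in cycles longer than $M$, under the weighted measure defined by (1.1). Put
$$
\nu_-(t)=\lim_{M\to\infty}\liminf_{L\to\infty}\nu_{L,M}(t),\qquad
\nu_+(t)=\lim_{M\to\infty}\limsup_{L\to\infty}\nu_{L,M}(t).
$$
Let $\Theta=\sum_m\theta_m$, and let $t_N=\sup\{t:x_1(t/N,\theta)<0\}$.

**Theorem 6.1.** *If $\Theta=\infty$, then $\nu_+(t)=0$ for all $t>0$. If $\Theta<\infty$, then the limit $t_c=\lim_Nt_N$ exists,*
$$
\Theta\le t_c\le\Theta+\tfrac14\Theta^3, \tag{6.1}
$$
*and*
$$
\nu_+(t)=0\quad\text{for }t<t_c,\qquad\qquad\nu_-(t)>0\quad\text{for }t>t_c .
$$

The proof needs estimates that are uniform in $N$. From now on $b=t/N$. Summing (3.5) over $l$ gives
$$
\sum_l\varphi(y_l)+\mu=t. \tag{6.2}
$$
Put $H=\nabla^2I(x)$, $k_l=y_l\varphi'(y_l)$, and $G=H+\operatorname{diag}(k)$. Let $G'$ be the block of $G$ with indices $l\ge2$. The number $k_1$ will be used only when $x_1<0$.

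The rows of $H$ sum to zero, and its off-diagonal entries are non-positive by Proposition A.1. Thus $G$ and $G'$ are positive definite with non-positive off-diagonal entries, so their inverses have non-negative entries. Define a vector $u$ by
$$
u_1=1,\qquad(Gu)_l=0\quad(l\ge2).
$$
Then $u\ge0$. Writing $\mathbf 1=(1,\dots,1)$, we also have
$$
G^{-1}k=\mathbf 1,\qquad(G'^{-1}k)_l=1-u_l\quad(l\ge2). \tag{6.3}
$$

**Proposition 6.1.** *Fix $\theta$ and $t^*>0$. There are constants $r<1$ and $c>0$ such that*
$$
y_{l+1}\le r\,y_l,\qquad u_l\ge c
$$
*for all $N$, all $l$, all $t\le t^*$, and all weights satisfying (1.2) that are bounded by $e\theta_m$.*

*Proof.* By (3.1), (3.5) and (6.2),
$$
2U(x)=\sum_l\bigl(\varphi(y_l)+\mu\delta_{l1}\bigr)^2-Nb^2\le t^2. \tag{6.4}
$$
This bounds the gaps $x_l-x_{l+1}$ from below and gives $r$. Consequently $k_l\le Cy_l$ for $l\ge2$. Proposition A.1 gives
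$$
-H_{l-1,l}\ge c_1S_{l-1,l}^2\ge4c_1\,y_l/y_{l-1}.
$$
Here and below the constants depend only on $\theta$ and $t^*$.

Let $p_j=\min_{l\le j}u_l$, and suppose that $p_j<p_{j-1}$. Then $u_j=p_j$, and the set $B=\{l:u_l\le u_j\}$ is contained in $\{j,\dots,N\}$. Summing the equations $(Gu)_l=0$ over $B$, we find
$$
\sum_{l\in B,\ m\notin B}(-H_{lm})(u_m-u_l)=\sum_{l\in B}k_lu_l\le\frac{C\,y_j\,p_j}{1-r}.
$$
All terms on the left are non-negative. Keeping only $l=j$, $m=j-1$, we obtain $p_{j-1}\le(1+C'y_{j-1})\,p_j$. This also holds trivially when $p_j=p_{j-1}$. Since $y_j\le r^{j-1}$, we conclude that $p_N\ge e^{-C'/(1-r)}$. ∎

*Proof of Theorem 6.1.* **Dependence on time.** Suppose that $\Theta<\infty$, and put
$$
\zeta(t)=\varphi(y_1)+\mu=t-\sum_{l\ge2}\varphi(y_l).
$$
This function is continuous, and $x_1<0$ if and only if $\zeta<\Theta$. By the implicit function theorem, it is differentiable on the open set $\{t:x_1<0\}$ and in the interior of its complement. Differentiate (3.5) in $t$ and take the scalar product with $u$. This gives
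$$
\frac{d\zeta}{dt}+\frac{dx_1}{dt}\sum_{l\ge2}k_lu_l=\frac1N\sum_lu_l\ge c.
$$
In the interior of the complement, $dx_1/dt=0$. On $\{x_1<0\}$ we have $d\zeta/dt=k_1\,dx_1/dt$, and $k_lu_l\le k_l\le r^{l-1}k_1$ because $\varphi'$ is increasing. In both cases
$$
d\zeta/dt\ge(1-r)c. \tag{6.5}
$$
Hence no component of $\{\zeta<\Theta\}$ can start at a positive time, and this set is the interval $(0,t_N)$. Since $\zeta\le t$, we have $t_N\ge\Theta$.

For $t<t_N$ put $s=\sum_ly_l$. We have $\mu=0$ and $\varphi(y)\le\Theta y$, so (6.2) and (6.4) give $t\le\Theta s$ and $2U\le\Theta^2s$. On the other hand,
$$
U\ge4\sum_{l<m}y_ly_m\ge2(s^2-s).
$$
Thus $s\le1+\Theta^2/4$, and $t_N\le\Theta+\Theta^3/4$.

**Dependence on the weights.** Fix $M$, and let $\theta^\lambda$ be obtained by multiplying $\theta_m$ by $e^{\lambda m}$ for $m\le M$. We take $|\lambda|\le1/M$, so that Proposition 6.1 applies. The function $L^{-1}\log Z_L(t,\theta^\lambda)$ is convex in $\lambda$, and its derivative at $\lambda=0$ is $1-\nu_{L,M}(t)$.

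By Theorem 5.1, $\partial_\lambda F_N$ is the average of the numbers $-\partial_\lambda x_l$. Put $f_l=\sum_{m\le M}m\theta_m^\lambda y_l^m$, so that $0\le f_l\le k_l$. Differentiating (3.5) in $\lambda$ gives
$$
-\partial_\lambda x=G^{-1}f\quad\text{if }x_1<0,\qquad\qquad-\partial_\lambda x=(0,\,G'^{-1}f)\quad\text{if }\mu>0. \tag{6.6}
$$

**Absence of long cycles.** Suppose that $\Theta=\infty$, or that $t<\limsup t_N$. Then there is $\sigma<1$ such that $y_1\le\sigma^2$ at $\lambda=0$ for infinitely many $N$. In the first case this follows from $\varphi(y_1)\le t$, and in the second from (6.5).

By (6.3) and (6.6), $|\partial_\lambda x_1|\le1$ as long as $x_1<0$. Hence $y_1\le\sigma$ on an interval $-\lambda_0\le\lambda\le0$ that does not depend on $N$. On this interval
$$
f_l\ge(1-\eta_M)k_l,\qquad\eta_M=\frac e{\theta_1}\sum_{m>M}m\theta_m\sigma^{m-1},
$$
and therefore $\partial_\lambda F_N\ge1-\eta_M$. Letting $N\to\infty$, we get
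$$
F(t,\theta)-F(t,\theta^{-\lambda_0})\ge(1-\eta_M)\lambda_0 .
$$
By convexity, $\limsup_L\nu_{L,M}(t)\le\eta_M$. Since $\eta_M\to0$, we have $\nu_+(t)=0$.

**Presence of long cycles.** Suppose that $\Theta<\infty$ and $t>\liminf t_N$. By (6.5), there is $\mu_0>0$ such that $\mu\ge\mu_0$ at $\lambda=0$ for infinitely many $N$.

As long as $\mu>0$, the $y_l$ do not increase with $\lambda$, by (6.6). Then (6.2) gives $\mu\ge t-e^{M\lambda}(t-\mu_0)$ for $\lambda\ge0$. Thus $\mu$ stays positive on an interval $0\le\lambda\le\lambda_0$ that does not depend on $N$. On this interval, (6.3) and (6.6) give
$$
\partial_\lambda F_N\le1-\frac1N\sum_lu_l\le1-c.
$$
Letting $N\to\infty$ and using convexity, we find $\liminf_L\nu_{L,M}(t)\ge c$. The constant $c$ does not depend on $M$, so $\nu_-(t)>0$.

The last two conclusions cannot hold at the same $t$. Hence $\liminf t_N=\limsup t_N$, and the theorem is proved. ∎

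## Conclusion

We have expressed the free energy of the weighted interchange process on a line through one convex variational problem. The same formula covers the $SU(n)$ ferromagnets in a field, non-integer $\theta$, and weights with no spin chain interpretation. The transition to long cycles occurs when the first classical particle reaches the radius of convergence of $\varphi$. In finite volume long cycles are those exceeding any fixed length, and we have not determined their actual size or the behavior at $t=t_c$.

In continuous time the answer is a limit of finite-dimensional problems. It would be useful to replace it by a single problem for infinitely many particles. This could lead to the low temperature expansion for all real $\theta$, and to the asymptotics of $t_c$ for large weights.

## A Properties of the action

### A.1 Rank one relation

Consider real $N\times N$ matrices $X$, $A$, a column $h$, and a row $\rho$ such that
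$$
XA-AX=A-h\rho. \tag{A.1}
$$
Suppose that $A$ has distinct positive eigenvalues $1/y_l$. In its eigenbasis, the diagonal part of (A.1) reads $h_l\rho_l=1/y_l$. Hence we may normalize $\rho_l=1$, and then (A.1) is equivalent to
$$
h_l=\frac1{y_l},\qquad X_{lm}=\frac{y_m}{y_m-y_l}\quad(l\ne m). \tag{A.2}
$$
Setting $v_l=-2X_{ll}$, we obtain $-2X=A^{1/2}\mathcal L(x,v)A^{-1/2}$. Conversely, every point $(x,v)$ gives a solution of (A.1) in this way.

For any real polynomial $f$, relation (A.1) is preserved when $A$ and $h$ are multiplied on the left by $e^{sf(X)}$. First order perturbation theory gives
$$
\partial_sx_l=-f(X)_{ll}=-f(-\mathcal L/2)_{ll}. \tag{A.3}
$$
For $f(X)=2X$ it gives $\dot x_l=v_l$ and
$$
\dot v_l=-4\sum_{m\ne l}X_{lm}X_{ml}\frac{y_m+y_l}{y_m-y_l}=-\sum_{m\ne l}S_{lm}^2\coth\frac{x_l-x_m}2=\partial_lU .
$$
Thus a solution of $\ddot\xi=\nabla U(\xi)$ is given by the spectrum of $e^{2\tau X}A$ for as long as it stays in $\mathcal W$. The matrix $\mathcal L(\xi,\dot\xi)$ remains similar to $-2X$. This is the projection method [17, 18].

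*Proof of Proposition 3.3.* Let $\rho$ be the residue functional on $\mathcal P$. Then $w\psi=X\psi+\rho\psi$, and hence
$$
w\psi(w-1)=(X\psi)(w-1)+\rho\psi+\psi(w-1).
$$
It follows that $X$, $A_h$, $h$, $\rho$ satisfy (A.1), and (3.6) is a restatement of (A.2). Since $X$ is nilpotent, $(x,v)\in\mathcal N$. The function $h$ is recovered from the matrices (A.2) as
$$
h(w)=\sum_{j=0}^{N-1}w^{-j-1}\rho X^jh,
$$
which is analytic in $(x,v)$.

To prove surjectivity, take $(x,v)\in\mathcal N$ and the corresponding matrices (A.2). Map a vector $\psi\in\mathbb R^N$ to $\rho(w-X)^{-1}\psi\in\mathcal P$. This map intertwines the two operators $X$ and sends $\rho$ to the residue. Its kernel is $X$-invariant and is annihilated by $\rho$. On the kernel, (A.1) gives $(X-1)A=AX$, so $(X-1)^NA=0$ there. Both $X-1$ and $A$ are invertible, and hence the kernel is zero. Identify $\mathbb R^N$ with $\mathcal P$ by this map. Then $B=A-A_h$ satisfies $[X,B]=B$. Since $X$ is nilpotent, $B=0$.

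For the determinant, write $h=f(X)w^{-N}$ with $f(0)=h_N$. Then $A_h=f(X)A_{w^{-N}}$, and
$$
A_{w^{-N}}\,w^{-j}=(-1)^{j-1}\sum_{i=0}^{N-1}\binom{i+j-1}iw^{i-N}.
$$
The Pascal matrix has determinant $1$, and the signs $(-1)^{j-1}$ cancel the sign of the reversal of the basis. Thus $\det A_h=h_N^N$. ∎

### A.2 Minimizing paths

We write $V(r)=\sinh^{-2}(r/2)$. For $r>0$,
$$
V'=-V\sqrt{1+V},\qquad V''=V+\tfrac32V^2. \tag{A.4}
$$

*Proof of Proposition 3.1.* Consider the path $\xi_l=x_l-2l\log(1+\tau/\tau_0)$. By (A.4), $U(\xi)\le U(x)(1+\tau/\tau_0)^{-2}$. Its action is therefore at most $C/\tau_0+\tau_0U(x)$, which gives the upper bound (3.4).

Let $r(\tau)$ be a gap between neighbors on a path of finite action. It is unbounded, because $V(r)$ is integrable. The integrand in (3.2) is at least $\dot r^2/4+V(r)\ge|\dot r|/\sinh(r/2)$. Hence the action is at least $2\log\coth(r(\tau)/4)$ for every $\tau$. This gives the lower bound (3.4). It also shows that a minimizing sequence stays away from the boundary of $\mathcal W$.

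By weak compactness of $\dot\xi$ in $L^2$ and Fatou's lemma, a minimizing path $\xi$ exists. It solves $\ddot\xi=\nabla U(\xi)$. Convexity and shift invariance of $I$ follow from those of the integrand.

Put $v=\dot\xi(0)$. Perturbing $\xi$ on a bounded time interval gives
$$
I(x')\le I(x)-v\cdot(x'-x)+O(|x'-x|^2).
$$
A convex function with this property is differentiable, with $\nabla I(x)=-v$, and its gradient is then continuous.

The action is finite, so $\mathcal L(\xi,\dot\xi)\to0$ along a sequence $\tau_j\to\infty$. The spectrum of $\mathcal L$ is conserved. Hence $(x,v)\in\mathcal N$.

Let $h\in\mathcal P$ correspond to $(x,v)$. Its pole has order $N$, so every variation of $h$ has the form $f(X)h$. By (A.3), the resulting variation of the trajectory is
$$
J_l(\tau)=-f\bigl(-\mathcal L(\xi,\dot\xi)/2\bigr)_{ll}.
$$
It satisfies $\ddot J=\nabla^2U(\xi)J$, so $|J|^2$ is convex in $\tau$. It is bounded along the sequence $\tau_j$. Therefore $|J|$ is non-increasing.

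If $J(0)=0$, then $J\equiv0$. In that case the variations of $x$ and $v$ vanish, and so does the variation of $h$. Thus $h\mapsto x$ is a local analytic diffeomorphism, and near $(x,v)$ the set $\mathcal N$ is the graph of an analytic function of $x$. By continuity of $\nabla I$, this function is $-\nabla I$. This proves both the analyticity and the openness. ∎

### A.3 Estimate of the Hessian

**Proposition A.1.** *For every $K>0$ there is $c_1>0$, independent of $N$, such that $U(x)\le K$ implies*
$$
-\partial_l\partial_mI(x)\ge c_1S_{lm}^2,\qquad l\ne m .
$$

*Proof.* We use the variations $J$ constructed above. The velocity $\dot\xi$ is one of them, so $|\dot\xi|$ is non-increasing. By (3.1), $\frac12|\dot\xi|^2=U(\xi)\le K$ for all $\tau$.

Let $J$ be the variation with $J_l(0)=\delta_{lm}$. It is bounded, $\dot J_l(0)=-\partial_l\partial_mI$, and
$$
\ddot J_l=\sum_{j\ne l}c_{lj}(J_l-J_j),\qquad c_{lj}=V''(\xi_l-\xi_j)>0 .
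$$
By (A.4), $\sum_jc_{lj}\le\omega^2$, where $\omega^2=K+\frac32K^2$.

We first show that $J\ge0$. Put $J_l^-=\min(J_l,0)$. The function $\frac12|J^-|^2$ has a locally Lipschitz derivative, and its second derivative is at least
$$
J^-\cdot\ddot J=\sum_{l<j}c_{lj}(J_l^--J_j^-)(J_l-J_j)\ge0 .
$$
Thus this non-negative function is convex and bounded, and it vanishes at $\tau=0$. Hence it vanishes identically.

It follows that $\omega^2J_l-\ddot J_l\ge\sum_jc_{lj}J_j\ge0$. Since $J$ and $\ddot J$ are bounded, integration by parts gives
$$
\dot J_l(\tau)+\omega J_l(\tau)=\int_\tau^\infty e^{-\omega(s-\tau)}\bigl(\omega^2J_l-\ddot J_l\bigr)ds .
$$
For $l=m$ this implies $J_m(\tau)\ge e^{-\omega\tau}$. For $l\ne m$ and $\tau=0$ it then implies
$$
\dot J_l(0)\ge\int_0^\infty e^{-2\omega s}\,V(\xi_l-\xi_m)\,ds .
$$
By (A.4), the logarithmic derivative of $V(\xi_l-\xi_m)$ is bounded in modulus by $\omega'=2\sqrt{K(1+K)}$. The claim follows with $c_1=1/(2\omega+\omega')$. ∎

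## B Fusion relations

We prove Proposition 2.2. Fix one quantum space, and let $P_i$, $Q_i$ couple it to the $i$-th auxiliary space. Let $P_{ij}$ permute two auxiliary spaces. Then
$$
P_iP_j=P_jP_{ij}=P_{ij}P_i,\qquad Q_iQ_j=Q_iP_{ij}=P_{ij}Q_j .
$$
On $\wedge^a\mathbb C^n$ we have $P_{ij}=-1$. Induction on $a$ then shows that the fused factors of (2.1) preserve this subspace and act on it as
$$
1+\frac{P_1+\dots+P_a}w,\qquad\qquad1+\frac{Q_1+\dots+Q_a}{b+a-1-w}.
$$
This gives the poles of $T_a$ and its value at infinity.

The product $T_1(w)T_a(w-1)$ is a trace over $\mathbb C^n\otimes\wedge^a\mathbb C^n$. The twist and the factor of each quantum space preserve the subspace $\wedge^{a+1}\mathbb C^n$, which contributes $T_{a+1}(w)$. The difference is therefore the trace over the quotient. Only the factors containing $P$ have a pole at $w=0$. This pole is simple, with residue
$$
P_1\Bigl(1-\sum_{i=2}^{a+1}P_i\Bigr)=\Bigl(1-\sum_{i=2}^{a+1}P_{1i}\Bigr)P_1 .
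$$
The image of this residue lies in $\wedge^{a+1}\mathbb C^n$. Thus every factor is regular on the quotient, which proves the first relation (2.2).

For $T_a(w)T_1(w-a)$ we argue in the same way on $\wedge^a\mathbb C^n\otimes\mathbb C^n$. Only the factors containing $Q$ have a pole at $w=b+a$. Up to sign, the residue is
$$
\Bigl(1-\sum_{i=1}^aQ_i\Bigr)Q_{a+1}=\Bigl(1-\sum_{i=1}^aP_{i,a+1}\Bigr)Q_{a+1},
$$
and its image again lies in $\wedge^{a+1}\mathbb C^n$. ∎

## C Thermodynamic and continuous time limits

We prove Proposition 2.1. Let $W=\sum_\gamma\log\theta_{|\gamma|}$. Replacing $\theta$ by $\theta^{(M)}$ changes $W$ by at most $L\sup_{m>M}m^{-1}|\log\theta_m|$. By (1.2), it is therefore enough to treat $\theta=\theta^{(M)}$. Put $C=3\max_m|\log\theta_m|$, so that $|W|\le CL$.

**Existence of the limits.** Deleting one factor from a product of transpositions multiplies the product by a transposition. This splits one cycle or merges two, so it changes $W$ by at most $C$. Deleting all exchanges on one edge shows that $\log Z_{L+L'}-\log Z_L-\log Z_{L'}$ is bounded. Hence $F$ exists, and so does $F_N$. Deleting all exchanges in a time interval shows that $F$ is Lipschitz in $t$.

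**Continuous time.** Let $s=\log(1+t/N)$. Run the interchange process during $N$ intervals of length $s$, and open an edge in the $k$-th sweep if it rings in the $k$-th interval. This gives independent sweeps with $b=t/N$. Let $W'$ be their logarithmic weight.

Call a ring *bad* if the same or an adjacent edge has another ring in the same interval. Let $B$ be the number of bad rings. After we delete the corresponding factors, the two products coincide. Hence $|W-W'|\le2CB$.

We have $B\le\sum n\,\mathbf 1_{n\ge2}$, where the sum runs over intervals and pairs of adjacent edges, and $n$ is the corresponding number of rings. Split the pairs into two families of disjoint pairs and apply the Cauchy–Schwarz inequality. For each fixed $\lambda$ this gives $\log\mathbb Ee^{\lambda B}\le C_\lambda LNs^2$. For fixed $p>1$, Hölder's inequality now yields
$$
\bigl|\log\mathbb Ee^{W}-\log\mathbb Ee^{W'}\bigr|\le2(p-1)CL+C_pLNs^2 .
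$$
Divide by $L$, and let $L\to\infty$, then $N\to\infty$, then $p\to1$. Since $Ns\to t$, we obtain $F_N(t/N,\theta)\to F(t,\theta)$.

**Analyticity.** In one sweep a particle moves to the right by at most one site. Thus the trajectory of a cycle of length $m\le M$ through $j$ stays within distance $MN$ of $j$. Assign each cycle to its smallest site. Then, for both boundary conditions, $W'$ is a sum of translates of the same finite range function of the edge variables, plus boundary terms of bounded range.

Group the edges into sufficiently long blocks. Both partition functions become matrix elements of powers of one finite matrix, between positive boundary vectors. The entries of this matrix are positive, and all entries are analytic in $\theta_1,\dots,\theta_M$. By the Perron–Frobenius theorem, its leading eigenvalue is simple and strictly dominant. This persists in a complex neighborhood of any positive point, which proves the remaining statements. ∎
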